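\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gCi}{C^\infty}
\newcommand{\tans}{{\mathcal{T}}}
\newcommand{\tang}{{\mathcal{F}}}
\newcommand{\trans}{{\mathcal{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\bar{H}_\tang}
\newcommand{\Om}{\Omega_\tang}
\newcommand{\ctens}{\mathbin{\hat{\otimes}}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\vol}{vol}
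\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Coincidence Formula without Finiteness]{A Coincidence Formula
  for Riemannian Foliations without Finiteness Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove a coincidence formula for two foliated maps from an
  arbitrary foliated manifold to a compact Riemannian foliation whose
  reduced tangential cohomology may have infinite dimension. A bound
  for the wave front set of the harmonic projection shows that, under
  a transversality condition along the leaf closures, each degree has
  a trace of its own.

  This gives a dynamical Lefschetz formula in every codimension, with
  fixed points allowed. Without a transversal Riemannian metric the
  formula fails even for finite dimensional cohomology.
\end{abstract}

\maketitle

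\section{Introduction}
\label{sec:intro}

\subsection{{}}

Let $N$ be a compact foliated manifold with leaves of dimension~$p$
and codimension~$q$. We use the notation of M\"umken~\cite{Mu1}. Thus
$\tang N\subseteq\tans N$ is the bundle of vectors tangent to the
leaves, $\trans N=\tans N/\tang N$ is the transversal bundle, and a
smooth map is foliated if it sends leaves into leaves. The tangential
forms $\Om^*(N)$ are the smooth sections of $\bigwedge^*\tang N^*$.
With the exterior derivative~$d$ along the leaves they define the
reduced tangential cohomology
\[
  \rH^*(N)=\ker d\big/\,\overline{\im d},
\]
the closure being taken in the $\gCi$-topology.

Assume that $\tang N$ is oriented and that $N$ has a transversal
Riemannian metric, i.e.\ a metric in $\trans N$ which is invariant
under holonomy. Write $\vol_\trans$ for its volume density.

The coincidence formula \cite[Theorem~10.1]{Mu1} requires the reduced
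cohomology to be finite dimensional. For a foliated flow it compares
the alternating sum of traces on $\rH^*(N)$ with a sum over fixed
points and periodic orbits. Here the finiteness assumption is severe.
It forces the terms of the periodic orbits to cancel
\cite[Corollary~1.5]{Mu1}, and for $q>0$ it rules out nondegenerate
fixed points, cf.~Remark~\ref{rem:nofixed}. The purpose of this paper
is to remove it. We state the results for flows first.

\subsection{{}}

A regularization is a family~$R_\epsilon$ of mollifiers on $\Om^*(N)$
which commute with~$d$, cf.~Definition~\ref{defn:reg}. Such families
exist. For a foliated flow~$\phi$ the endomorphism
$\phi^{t*}R_\epsilon$ of $\rH^k(N)$ has a trace in the ordinary sense,
and this trace is a smooth function of~$t$.

Let $X$ be the vector field of~$\phi$. Call $\phi$ nondegenerate if
$\id-\tans_a\phi^t$ is invertible on $\tans_aN/\R X_a$ whenever $t>0$
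and $\phi^t(a)=a$. For such $t$ and~$a$ let
$\overline{\trans}_a\phi^t$ be the endomorphism induced on
$\tans_aN/(\tang_aN+\R X_a)$.

\begin{thm}
  \label{thm:flow}
  Let $\phi$ be a nondegenerate foliated flow on~$N$. For every
  regularization one has, in the space of distributions on~$\R_{>0}$,
  \begin{multline}
    \label{eq:flow}
    \lim_{\epsilon\to0}\sum_k(-1)^k
    \Tr\bigl(\phi^{t*}R_\epsilon\mid\rH^k(N)\bigr)
    =\sum_a\frac{\sgn\det(\id-\tang_a\phi^t)}
    {|\det(\id-\trans_a\phi^t)|}\\
    +\sum_\gamma l(\gamma)\sum_{\nu=1}^\infty
    \frac{\sgn\det(\id-\tang_{b_\gamma}\phi^{\nu l(\gamma)})}
    {|\det(\id-\overline{\trans}_{b_\gamma}\phi^{\nu l(\gamma)})|}
    \,\delta_{\nu l(\gamma)}.
  \end{multline}
  Here $a$ runs over the fixed points and $\gamma$ over the periodic
  orbits not contained in a leaf, $l(\gamma)$ is the least period, and
  $b_\gamma$ is any point of~$\gamma$.
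\end{thm}

The proof decomposes the kernel of~$R_\epsilon$ into K\"unneth
components and pulls these back along the flow.

\subsection{{}}
\label{sec:introc}

One would like to pass to the limit in each degree separately. Whether
this is possible depends on the leaf closures. Regard $\trans N^*$ as
the bundle of covectors which vanish on~$\tang N$. For
$\xi,\eta\in\trans N^*$ write $\xi\sim\eta$ if $\xi$ is a limit of
covectors obtained from~$\eta$ by linear holonomy along paths in a
leaf. Our main analytic result is the following,
cf.~Theorem~\ref{thm:harmonic}.

\begin{thm}
  \label{thm:wf}
  The wave front set of the kernel of the orthogonal projection onto
  the tangentially harmonic forms is contained in
  \[
    \{(\xi,-\eta)\mid\xi,\eta\in\trans N^*\setminus0,\ \xi\sim\eta\}.
  \]
\end{thm}

The idea is that conjugation by a foliated flow changes only the inner
product with respect to which one projects, and that an orthogonal
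projection depends smoothly on the inner product.

Let the flow act on covectors by
$\phi^t_*\eta=\eta\circ\tans\phi^{-t}$ and consider the condition
\begin{equation}
  \label{eq:P}\tag{P}
  \phi^t_*\eta\not\sim\eta\quad\text{for all $t>0$ and all
    $\eta\in\trans N^*\setminus0$ with $\eta(X)=0$.}
\end{equation}
For the foliation by points this is nondegeneracy. For $q=1$ and a
flow transversal to the leaves it is empty. In general it holds if the
flow is transversally hyperbolic along each periodic leaf closure,
cf.~Example~\ref{exmp:flowtrace}.

\begin{thm}
  \label{thm:degreewise}
  If a foliated flow satisfies~\eqref{eq:P}, then for each~$k$ the
  limit
  \[
    \Tr\bigl(\phi^*\mid\rH^k(N)\bigr):=\lim_{\epsilon\to0}
    \Tr\bigl(\phi^{t*}R_\epsilon\mid\rH^k(N)\bigr)
  \]
  exists as a distribution on~$\R_{>0}$. It depends neither on the
  regularization nor on the metric. If $\phi$ is also nondegenerate,
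  then $\sum_k(-1)^k\Tr(\phi^*\mid\rH^k(N))$ equals the right hand
  side of~\eqref{eq:flow}.
\end{thm}

\subsection{{}}

Theorems~\ref{thm:flow} and~\ref{thm:degreewise} are cases of
Theorem~\ref{thm:main}, a coincidence formula for foliated maps
$f,g:M\to N$ with coefficients in a vector bundle~$F$ over~$N$. Besides
finite dimensionality, it drops three further assumptions of
\cite[Theorem~10.1]{Mu1}. The foliated manifold~$M$ is arbitrary; it
need not be a product or carry a transversal metric, and its leaves
may have any dimension. The bundle~$F$ needs a foliated connection but
no invariant metric. Finally, transversality of the graphs is required
only in the directions transversal to the leaves.

Condition~\eqref{eq:P} is sufficient for the existence of the single
traces, and we do not claim that it is necessary. But neither it nor
the transversal metric can simply be omitted,
cf.~Section~\ref{sec:counter}.

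\begin{thm}
  \label{thm:sharp}
  \textup{(a)} A compact foliated manifold which admits a
  regularization has a transversal Riemannian metric.

  \textup{(b)} There is a compact foliated manifold of codimension two,
  with oriented dense leaves, an invariant transversal volume and
  finite dimensional unreduced tangential cohomology, which carries a
  foliated flow without fixed points and periodic orbits such that
  $\sum_k(-1)^k\Tr(\phi^{t*}\mid\rH^k)=8$ for all~$t$.

  \textup{(c)} There is a foliated flow on a compact Riemannian
  foliation under which no leaf returns to itself, and for which
  $\Tr(\phi^{t*}R_\epsilon\mid\rH^0)$ diverges for some regularization.
\end{thm}

The foliated connection in~$F$ cannot be omitted either,
cf.~Example~\ref{exmp:noconnection}.

\subsection{{}}

For the foliation by points, \eqref{eq:flow} is the formula of
Guillemin and Sternberg \cite[Chapter~VI]{GS}. Its cohomological form
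was suggested by Guillemin~\cite{Gu} and is part of the program of
Deninger~\cite{De}. Traces defined by smoothing or by pulling back a
kernel go back to these sources and to Atiyah and Bott~\cite{AB}. From
M\"umken~\cite{Mu1}, see also~\cite{Mu2}, we take the setting, the
construction of regularizations from a Thom form and a transversal
bump function, and the use of a K\"unneth decomposition.

With infinite dimensional cohomology, the formula for flows
transversal to a foliation of codimension one is due to \'Alvarez
L\'opez and Kordyukov~\cite{AK2}; see also Deninger and
Singhof~\cite{DS2} and Lazarov~\cite{La}. In~\cite{AK3} it is extended
to Lie foliations, the flow being replaced by the transverse action of
the whole structural group. In \cite{AK2,AK3} the group moves in all
transversal directions, so that averaging over it gives trace class
operators on cohomology. A flow does not do this if it has a fixed
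point and $q>0$, or if $q>1$. Where those traces are defined they agree
with ours, cf.~Example~\ref{exmp:transitive}. \'Alvarez L\'opez,
Kordyukov and Leichtnam~\cite{AKL} treat flows with preserved leaves in
codimension one. Their foliations are in general not Riemannian and
they use two cohomologies of currents, so their result and ours do not
contain one another.

The tangential Hodge decomposition was proved in~\cite{AK1} by means of
the heat flow. It is also shown there that the commutator of the
harmonic projection with a certain transversally elliptic operator of
order one is bounded. We give a different proof, which controls all
iterated commutators and needs no invariant metric in the coefficients.
Testing regularity by iterated commutators is an idea of
Beals~\cite{Be}. Related wave front sets were studied by
Sandoval~\cite{Sa} for the projection onto basic functions, and by
Hartmann and Mendoza~\cite{HM} for the average over the closure of an
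isometric flow.

That dynamical trace formulas can fail for non-Riemannian foliations
was discovered by Deninger and Singhof~\cite{DS1}. The point of
Theorem~\ref{thm:sharp}(b) is that the cohomology is finite dimensional
before reduction, so no other choice of trace or of reduction can
repair the formula.

\section{Kernels and Pull Back}
\label{sec:kernels}

A vector bundle over a foliated manifold is \emph{transversal} if it is
given by local frames, called foliated, whose transition matrices are
locally constant along the leaves. Then $d$ acts on tangential forms
with values in the bundle. A connection is \emph{foliated} if its
matrix in a foliated frame is locally pulled back from the local
transversal manifold. For transversal bundles $E\to M$ and $F\to N$, a
\emph{foliated homomorphism} $(f,\rho):E\to F$ is a foliated map
$f:M\to N$ with a bundle map $\rho:f^*F\to E$ whose matrix in foliated
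frames is locally constant along the leaves. It induces a chain map
$(f,\rho)^*:\Om^*(N,F)\to\Om^*(M,E)$. A vector field is foliated if its
flow is, and a function is \emph{basic} if it is constant on the leaves.

Up to Section~\ref{sec:coinform} we fix the following data. The
foliated manifold~$N$ is compact of dimension $n=p+q$, it has a
transversal Riemannian metric, and $\tang N$ is oriented. The
transversal bundle $F\to N$ has a foliated connection. The foliated
manifold~$M$ and the transversal bundle $E\to M$ are arbitrary, and
\begin{align*}
  (f,\rho)&:E\to F,&(g,\sigma)&:E^*\to F^*
\end{align*}
are foliated homomorphisms. Put $h=(f,g):M\to N\times N$ and
$\alpha\otimes\beta=\pr_1^*\alpha\wedge\pr_2^*\beta$. Pull back followed
by contraction is a continuous chain map
\[
  h^*:\Om^*(N\times N,F\boxtimes F^*)\to\Om^*(M),\qquad
  h^*(\alpha\otimes\beta)=(f,\rho)^*\alpha\wedge(g,\sigma)^*\beta.
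\]
For $\alpha\in\Om^k(N,F)$ and $\beta\in\Om^{p-k}(N,F^*)$ let
$\langle\alpha,\beta\rangle=\int_N\alpha\wedge\beta\,\vol_\trans$.
Transposes refer to this pairing.

A \emph{generalized form} is a tangential form with distribution
coefficients. Let $A$ be a continuous operator on $\Om^*(N,F)$ which
preserves degrees. Its \emph{kernel} is the unique generalized $p$-form
$K_A$ on $N\times N$ with values in $F\boxtimes F^*$ such that
\[
  A\omega=\pr_{1*}(\pr_2^*\omega\wedge K_A),
\]
where
$\pr_{1*}(\alpha\otimes\gamma)=\alpha\int_N\gamma\,\vol_\trans$. If
$\alpha$ has degree~$k$, the operator
$\omega\mapsto\langle\omega,\beta\rangle\alpha$ has the kernel
$(-1)^k\alpha\otimes\beta$. By Stokes' theorem $\pr_{1*}$ commutes
with~$d$, so for $\omega$ of degree~$k$ and any~$K$
\begin{equation}
  \label{eq:stokes}
  d\pr_{1*}(\pr_2^*\omega\wedge K)
  =\pr_{1*}(\pr_2^*d\omega\wedge K)
  +(-1)^k\pr_{1*}(\pr_2^*\omega\wedge dK).
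\end{equation}
Hence $A$ commutes with~$d$ if and only if $K_A$ is closed. Moreover, an
operator whose kernel is smooth and lies in $\overline{\im d}$ maps
closed forms into $\overline{\im d}$.

In a foliated chart we let $x^1,\dots,x^p$ be oriented coordinates on
the plaques and $x''=(x^{p+1},\dots,x^n)$ the transversal coordinates,
and we write $\vol_\trans=\mu\,|dx''|$. The same coordinates on the
second factor are called~$y$. The form
$\Upsilon=d(y^1-x^1)\wedge\dots\wedge d(y^p-x^p)$ satisfies
$dy^i\wedge\Upsilon=dx^i\wedge\Upsilon$, and therefore
\begin{equation}
  \label{eq:identity}
  K_{\id}=\mu^{-1}\,\delta(y-x)\,\id_F\,\Upsilon .
\end{equation}

We use three standard facts on wave front sets. Call $h$
\emph{noncharacteristic} for a generalized form~$K$ at $a\in M$ if
$\zeta\circ\tans_ah\neq0$ for all $\zeta\in\WF(K)$ over~$h(a)$. This is
an open condition on~$a$.

\begin{itemize}
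\item[(W1)] Where $h$ is noncharacteristic, $h^*K$ is defined. It is the
  weak limit of $h^*K_j$ for all smooth $K_j$ with the following two
  properties. First, $K_j\to K$ weakly. Second, in local coordinates
  $\widehat{\varphi K_j}$ decreases rapidly in~$V$, uniformly in~$j$,
  for every test function~$\varphi$ and closed cone~$V$ with
  $(\Supp\varphi\times V)\cap\WF(K)=\emptyset$
  \cite[Definition~8.2.2 and Theorem~8.2.4]{Ho}.
\item[(W2)] Let $K$ be integrated over the fibers of a proper
  submersion. If $\zeta$ lies in the wave front set of the result, then
  the pull back of~$\zeta$ lies in $\WF(K)$ at some point of the fiber
  \cite[Theorem~8.2.12]{Ho}.
\item[(W3)] Let $D$ be a differential operator of positive order whose
  principal symbol is invertible at~$\zeta$. If all $D^mK$, $m\geq1$,
  lie in one Sobolev space, then $\zeta\notin\WF(K)$.
\end{itemize}

For (W3), take a pseudodifferential operator~$Q$ of order zero which is
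elliptic at~$\zeta$ and microsupported where $D$ is elliptic. Up to a
smoothing operator $Q=Q_mD^m$ with $Q_m$ of order at most~$-m$
\cite[Section~18.1]{Ho}. Thus $QK$ is smooth.

\section{Regularization}
\label{sec:regular}

\begin{defn}
  \label{defn:reg}
  A \emph{regularization} is a family $R_\epsilon$,
  $0<\epsilon<\epsilon_0$, of operators on $\Om^*(N,F)$ which preserve
  degrees, commute with~$d$ and have the following local form. The
  manifold is covered by finitely many open sets, each relatively
  compact in a trivializing chart, on which
  \begin{equation}
    \label{eq:mollifier}
    R_\epsilon\omega(x)=\int_{\R^n}a(\epsilon,x,w)\,
    \omega(x+\epsilon w)\,dw.
  \end{equation}
  Here $a$ is matrix valued, smooth up to $\epsilon=0$ and zero for $w$
  outside a fixed ball, and $\int a(0,x,w)\,dw=\id$.
\end{defn}

Such operators have smooth kernels and are uniformly bounded on~$L^2$
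for small~$\epsilon$. For smooth~$\omega$ we have
$R_\epsilon\omega\to\omega$ in the $\gCi$-topology. The next
construction is a variant of the one in \cite[Section~7]{Mu1}.

\begin{prop}
  \label{prop:exist}
  There is a regularization of $\Om^*(N,F)$.
\end{prop}

\begin{proof}
  Choose a Riemannian metric on~$N$ and a nonnegative
  $\chi\in\gCi_c(\R)$ with $\int_{\R^q}\chi(|w|^2)\,dw=1$. Let $\theta$
  be a Thom form of~$\tang N$, i.e.\ an ordinary closed $p$-form on the
  total space, with compact support and fiber integral one.

  For $(x,y)$ close to the diagonal, join the images of $x$ and~$y$ in
  a local transversal manifold by the short geodesic. Let $r(x,y)$ be
  its length and $J(x,y):F_y\to F_x$ the parallel transport along it.
  Both are independent of the chart, $r^2$ and~$J$ are smooth, and
  $d(r^2)=0$, $dJ=0$. Let $v(x,y)\in\tang_xN$ be the orthogonal
  projection of $\exp_x^{-1}(y)$. Restricting $(v/\epsilon)^*\theta$ to
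  the leaves we get a closed tangential form
  \[
    \Phi_\epsilon=\epsilon^{-q}\chi(r^2/\epsilon^2)\,J\,
    (v/\epsilon)^*\theta .
  \]
  Near the diagonal $r^2+|v|^2$ is comparable to the square of the
  distance. So $\Phi_\epsilon$ is supported within distance
  $O(\epsilon)$ of the diagonal and extends by zero to $N\times N$. The
  operator~$R_\epsilon$ with this kernel commutes with~$d$.

  In a foliated chart put $y=x+\epsilon w$. Then $r^2/\epsilon^2$ and
  $v/\epsilon$ are smooth in $(\epsilon,x,w)$. At $\epsilon=0$ they
  equal $|w_\trans|^2$ and~$w_\tang$, where $w_\trans\in\trans_xN$ and
  $w_\tang\in\tang_xN$ are the projections of~$w$. In fiber
  coordinates~$u$ write $\theta=b(x,u)\,du^1\wedge\dots\wedge du^p$ plus
  terms with fewer factors~$du^i$. Each $du^i$ pulls back to
  $\epsilon^{-1}dv^i$, and $dv^i=d(y^i-x^i)$ on the diagonal. Hence the
  coefficients of $\epsilon^n\Phi_\epsilon$ with respect to the $dx^i$
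  and~$dy^i$ are smooth in $(\epsilon,x,w)$, and at $\epsilon=0$ they
  are those of
  \[
    \chi(|w_\trans|^2)\,b(x,w_\tang)\,\id_F\,\Upsilon.
  \]
  The integral of the scalar factor against $\mu(x)\,dw$ is one.
  Comparison with~\eqref{eq:identity} gives~\eqref{eq:mollifier}.
\end{proof}

From now on $R_\epsilon$ is any regularization.

\begin{lem}
  \label{lem:converge}
  Let $A$ be a continuous operator on $\Om^*(N,F)$ which preserves
  degrees, and let the kernels of the $R_\epsilon A$ be smooth. Then
  $h^*K_{R_\epsilon A}\to h^*K_A$ weakly on the open set where $h$ is
  noncharacteristic for~$K_A$.
\end{lem}

\begin{proof}
  Locally $K_{R_\epsilon A}(x,y)=\int a(\epsilon,x,w)
  K_A(x+\epsilon w,y)\,dw$. For a test function~$\varphi$ this gives
  \[
    \widehat{\varphi K_{R_\epsilon A}}(\xi,\eta)
    =\int e^{i\epsilon w\cdot\xi}\,
    \widehat{\varphi_{\epsilon,w}K_A}(\xi,\eta)\,dw,
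  \]
  where $\varphi_{\epsilon,w}(x,y)=\varphi(x-\epsilon w,y)\,
  a(\epsilon,x-\epsilon w,w)$. As $\epsilon\to0$, these functions tend
  to $\varphi\,a(0,-,w)$ in~$\gCi_c$, uniformly in~$w$. Taking
  $(\xi,\eta)=0$ we obtain $K_{R_\epsilon A}\to K_A$ weakly.

  Now let $\Supp\varphi\times V$ be disjoint from $\WF(K_A)$. Choose a
  test function $\varphi_1$ equal to one near $\Supp\varphi$ such that
  $\widehat{\varphi_1K_A}$ decreases rapidly in a conic neighborhood
  of~$V$. This transform has polynomial growth everywhere. For
  small~$\epsilon$, the function $\widehat{\varphi_{\epsilon,w}K_A}$ is
  a constant multiple of
  $\widehat{\varphi_{\epsilon,w}}*\widehat{\varphi_1K_A}$, and the first
  factor stays bounded in the Schwartz space. So it decreases rapidly
  in~$V$, uniformly in $\epsilon$ and~$w$, and (W1) applies.
\end{proof}

\section{Harmonic Projection}
\label{sec:harmonic}

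Choose any metrics in the bundles $\tang N$ and~$F$. With $\vol_\trans$
they define an $L^2$-product $(-,-)$ on $\Om^*(N,F)$. Let $d^*$ be the
formal adjoint of~$d$. The principal symbol of $\Delta=dd^*+d^*d$ at a
covector is the squared length of its restriction to~$\tang N$.

In the $L^2$-completion let $\mathscr{Z}$ be the space of forms which
are closed in the sense of distributions, and let
$\mathscr{B}\subseteq\mathscr{Z}$ be the closure of $d\,\Om^*(N,F)$.
With the orthogonal projections onto these spaces put
\[
  \Pi=P_{\mathscr{Z}}-P_{\mathscr{B}}.
\]
This is the orthogonal projection onto the forms annihilated by $d$
and~$d^*$. Let $\mathscr{H}^k$ be the space of smooth $k$-forms with
this property, and let $\Pi^k$ equal $\Pi$ in degree~$k$ and zero in
the other degrees.

Let $Y$ be a foliated vector field. Lift its flow to~$F$ by parallel
transport. As the connection is foliated, the lift is locally pulled
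back from the transversal manifold. So pull back is a group~$U^Y_t$ of
automorphisms of the complex $\Om^*(N,F)$. Its generator~$D_Y$ is
locally the derivative along~$Y$ plus a term of order zero. We regard
commutators with the~$D_Y$ as maps from smooth to generalized forms.

\begin{lem}
  \label{lem:commutator}
  Let $P$ be $P_{\mathscr{Z}}$ or~$P_{\mathscr{B}}$ and let
  $Y_1,\dots,Y_m$ be foliated vector fields. Then
  $[\dots[[P,D_{Y_1}],D_{Y_2}],\dots,D_{Y_m}]$ is bounded on~$L^2$. This
  remains true if the $L^2$-product is formed with any smooth positive
  density.
\end{lem}

\begin{proof}
  For $t\in\R^m$ put $U_t=U^{Y_1}_{t_1}\cdots U^{Y_m}_{t_m}$. This
  operator and its inverse are bounded on~$L^2$, preserve smoothness and
  commute with~$d$. So $U_t$ maps the range~$\mathscr{V}$ of~$P$ onto
  itself. By change of variables, $G_t=U_t^*U_t$ is multiplication by a
  positive definite bundle endomorphism which is smooth jointly in~$t$
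  and the base point. In particular $t\mapsto G_t$ is smooth in the
  operator norm.

  Given $\omega$, let $\tau=U_t^{-1}PU_t\omega$. Then
  $\tau\in\mathscr{V}$, and $U_t(\omega-\tau)$ is orthogonal to
  $\mathscr{V}=U_t\mathscr{V}$. This says $PG_t(\omega-\tau)=0$, whence
  \[
    U_t^{-1}PU_t=(PG_tP+\id-P)^{-1}PG_t.
  \]
  The right hand side is smooth in the operator norm. Paired with two
  smooth forms, the derivative $\partial_{t_1}\cdots\partial_{t_m}$ of
  the left hand side at $t=0$ is the iterated commutator.
\end{proof}

There may be few foliated vector fields on~$N$, so we pass to the
bundle $\varpi:\hat N\to N$ of orthonormal frames $e=(e_1,\dots,e_q)$
of~$\trans N$. Linear holonomy defines an $O(q)$-invariant Riemannian
foliation of the compact manifold~$\hat N$, and
$\tang\hat N=\varpi^*\tang N$. We need two results of Molino
\cite[Chapters~3--5]{Mo}.

\begin{itemize}
\item[(M1)] The foliated vector fields on~$\hat N$ span every tangent
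  space. Among them are fields $H_1,\dots,H_q$ such that $H_i$ at the
  frame~$e$ projects to $e_i\in\trans N$.
\item[(M2)] If $u(e)=u(e')$ for all smooth basic functions~$u$
  on~$\hat N$, then $e$ lies in the closure of the leaf through~$e'$.
\end{itemize}

Part~(a) of the next theorem is the Hodge theorem of~\cite{AK1}, here
for coefficients with a foliated connection and an arbitrary metric.
Part~(b) contains Theorem~\ref{thm:wf}.

\begin{thm}
  \label{thm:harmonic}
  \textup{(a)} The operator~$\Pi$ is continuous on $\Om^*(N,F)$ and
  induces topological isomorphisms $\rH^k(N,F)\cong\mathscr{H}^k$.

  \textup{(b)} If $(\xi,-\eta)\in\WF(K_{\Pi^k})$, then $\xi$ and~$\eta$
  are nonzero elements of $\trans N^*$ and $\xi\sim\eta$.
\end{thm}

\begin{proof}
  On $\hat N$ use the bundle $\varpi^*F$, the pulled back metrics, and
  the density on~$N$ times the invariant probability measure on the
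  fibers. Mark the resulting objects with a hat. Then $\varpi^*$ is an
  isometry and its adjoint~$\varpi_*$ is the average over~$O(q)$. Both
  commute with~$d$, so both respect the spaces $\mathscr{Z}$
  and~$\mathscr{B}$, and therefore also their orthogonal complements.
  This gives
  \begin{equation}
    \label{eq:descent}
    P=\varpi_*\hat P\varpi^*\qquad\text{for }
    P=P_{\mathscr{Z}},\ P_{\mathscr{B}},\ \Pi.
  \end{equation}

  (a) Let $\omega$ be a smooth form on~$\hat N$. Then
  $D_{Y_1}\cdots D_{Y_m}\hat P\omega$ is a sum of iterated commutators,
  including $\hat P$ itself, applied to smooth forms. It is square
  integrable by Lemma~\ref{lem:commutator}. By~(M1) and Sobolev's lemma
  $\hat P\omega$ is smooth. So the three operators
  in~\eqref{eq:descent} preserve smoothness, and they are continuous by
  the closed graph theorem.

  The operator~$\Pi$ vanishes on $\overline{\im d}$ and fixes
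  $\mathscr{H}^k$. For smooth closed~$\omega$ the form
  $\beta=\omega-\Pi\omega$ is smooth and lies in~$\mathscr{B}$. It
  remains to show that $\beta\in\overline{\im d}$. Choose
  smooth~$\gamma_j$ with $d\gamma_j\to\beta$ in~$L^2$. Since
  $R_\epsilon$ has a smooth kernel,
  $dR_\epsilon\gamma_j\to R_\epsilon\beta$ in the $\gCi$-topology. Now
  let $\epsilon\to0$.

  (b) The $K_{\Pi^k}$ are the components of~$K_\Pi$ of the various
  bidegrees, so $(\xi,-\eta)\in\WF(K_\Pi)$. From $\Delta\Pi=0=\Pi\Delta$
  and~(W3) we see that $\xi$ and~$\eta$ vanish on~$\tang N$.
  By~\eqref{eq:descent} and~(W2) there are frames $e$ and~$e'$ at the
  base points of $\xi$ and~$\eta$ such that the covector
  $\zeta=(\varpi^*\xi,-\varpi^*\eta)$ at $(e,e')$ lies in the wave front
  set of the Schwartz kernel~$\hat K$ of~$\hat\Pi$.

  Let $Y$ be a foliated vector field on~$\hat N$. On Schwartz kernels,
  $[D_Y,-]$ acts as a differential operator~$D$ on $\hat N\times\hat N$,
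  namely the derivative along $(Y,Y)$ plus a term of order zero. By
  Lemma~\ref{lem:commutator} each $D^m\hat K$ is the kernel of an
  $L^2$-bounded operator. All such kernels lie in one Sobolev space,
  because a bounded operator becomes Hilbert--Schmidt when it is
  composed with a fixed invertible elliptic operator of sufficiently
  negative order. By~(W3) the principal symbol of~$D$ vanishes
  at~$\zeta$, that is,
  \[
    (\varpi^*\xi)(Y_e)=(\varpi^*\eta)(Y_{e'}).
  \]
  For a smooth basic function~$u$ the field $Y=uH_i$ is foliated. Hence
  \[
    u(e)\,\xi(e_i)=u(e')\,\eta(e'_i),\qquad i=1,\dots,q.
  \]
  With $u=1$ we get $\xi(e_i)=\eta(e_i')=:\lambda_i$. The~$\lambda_i$ do
  not all vanish, since $(\xi,\eta)\neq0$. Thus $\xi$ and~$\eta$ are
  both nonzero, and $u(e)=u(e')$ for every~$u$. By~(M2) the frame~$e$ is
  a limit of holonomy translates of~$e'$. The covectors with
  components~$\lambda_i$ in these frames are holonomy translates
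  of~$\eta$, and they converge to~$\xi$.
\end{proof}

\begin{cor}
  \label{cor:duality}
  The pairing $\rH^k(N,F)\times\rH^{p-k}(N,F^*)\to\R$ is nondegenerate,
  and the transpose of~$\Pi^k$ is continuous on $\Om^*(N,F^*)$.
\end{cor}

\begin{proof}
  Let $\star$ be the bundle isomorphism with
  $\langle\omega,\star\tau\rangle=(\omega,\tau)$. If $\tau\neq0$ is
  harmonic, then $\star\tau$ is closed and
  $\langle\tau,\star\tau\rangle>0$. The same holds with $F$ and~$F^*$
  interchanged. The transpose of~$\Pi^k$ is $\star\,\Pi^k\star^{-1}$.
\end{proof}

\section{Lefschetz Classes}
\label{sec:lefschetz}

Consider the completed tensor product of nuclear Fr\'echet spaces
\[
  \mathscr{S}^k=\rH^k(N,F)\ctens\rH^{p-k}(N,F^*).
\]
By Theorem~\ref{thm:harmonic}(a) it is the image of $\Pi\ctens\Pi$ in
the smooth forms of bidegree $(k,p-k)$ on $N\times N$. In other words,
it consists of those forms which are harmonic in each variable. Let
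$\alpha\otimes\beta$ act on $\rH^k(N,F)$ by
$\omega\mapsto\langle\omega,\beta\rangle\alpha$, and extend by
continuity.

This action is faithful. Indeed, let $\Psi$ act as zero. For
closed~$\omega$ the harmonic form
$x\mapsto\langle\omega,\Psi(x,-)\rangle$ has class zero, so it vanishes.
Then $\Psi(x,-)=0$ for every~$x$ by Corollary~\ref{cor:duality}. We
therefore regard $\mathscr{S}^k$ as a space of endomorphisms of
$\rH^k(N,F)$. It carries the continuous trace
$\Tr(\alpha\otimes\beta)=\langle\alpha,\beta\rangle$. Being the integral
of a smooth kernel over the diagonal, this is the usual trace on the
Hilbert completion of~$\mathscr{H}^k$.

Another transversal metric multiplies $\vol_\trans$ by a positive basic
function~$u$, and the endomorphism $\alpha\otimes\beta$ is then written
$\alpha\otimes u^{-1}\beta$. So neither this space of endomorphisms nor
its trace depends on the metric.

\begin{prop}
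  \label{prop:kuenneth}
  Let $A$ have a smooth kernel and commute with~$d$. Then the
  endomorphism~$\bar A^k$ which it induces on $\rH^k(N,F)$ belongs
  to~$\mathscr{S}^k$, and
  \[
    [K_A]=\sum_k(-1)^k\bar A^k\qquad\text{in }
    \rH^p(N\times N,F\boxtimes F^*).
  \]
\end{prop}

\begin{proof}
  Apply Theorem~\ref{thm:harmonic}(a) to $N\times N$ with the product
  metrics, and let $\Psi$ be the smooth harmonic representative
  of~$[K_A]$. The Laplacian of the product is the sum of the Laplacians
  in the two variables. Hence
  \[
    0=(\Delta\Psi,\Psi)=\|d_1\Psi\|^2+\|d_1^*\Psi\|^2
    +\|d_2\Psi\|^2+\|d_2^*\Psi\|^2,
  \]
  and $\Psi=\sum_k(-1)^k\Psi^k$ with $\Psi^k\in\mathscr{S}^k$.
  By~\eqref{eq:stokes} the operators with kernels $K_A$ and~$\Psi$ agree
  on reduced cohomology. Thus $\bar A^k=\Psi^k$.
\end{proof}

\begin{defn}
  \label{defn:lefschetz}
  The $k$-th \emph{regularized Lefschetz class} of $(f,\rho)$ and
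  $(g,\sigma)$ is
  \[
    L^k_\epsilon:=h^*\bar R^k_\epsilon\in\rH^p(M).
  \]
\end{defn}

If $\bar R_\epsilon^k=\sum_j\alpha_j\otimes\beta_j$, then
$L_\epsilon^k=\sum_j(f,\rho)^*\alpha_j\wedge(g,\sigma)^*\beta_j$. So the
two homomorphisms enter only through the maps they induce on
$\rH^k(N,F)$ and $\rH^{p-k}(N,F^*)$.

A \emph{test cycle} is a linear form~$c$ on $\Om^p(M)$ which vanishes on
exact forms and is given by integration against a smooth, compactly
supported density with values in $\bigwedge^p\tang M$. It can be
evaluated on $\rH^p(M)$, and on generalized forms defined near its
support. Limits of classes will be taken on each test cycle. If $M$ has
a transversal Riemannian metric and $\tang M$ is oriented, the test
cycles are the forms $\int_M-\wedge\tau\,\vol_\trans$ with $\tau$ closed
and compactly supported. Then this is the notion of limit used
in~\cite{Mu1} for reduced tangential homology.

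\begin{prop}
  \label{prop:limit}
  Let $A$ be a continuous operator on $\Om^*(N,F)$ which preserves
  degrees and commutes with~$d$, and let its transpose~$A'$ be
  continuous on $\Om^*(N,F^*)$. Suppose that $A$ induces the identity on
  $\rH^k(N,F)$ for $k$ in a set~$I$, and zero for $k\notin I$. If $h$ is
  noncharacteristic for~$K_A$ on the support of a test cycle~$c$, then
  \[
    \lim_{\epsilon\to0}\sum_{k\in I}(-1)^kc(L^k_\epsilon)=c(h^*K_A).
  \]
\end{prop}

\begin{proof}
  The kernel $K_{R_\epsilon A}=(\id\ctens A')K_{R_\epsilon}$ is smooth.
  Its class is $\sum_{k\in I}(-1)^k\bar R^k_\epsilon$ by
  Proposition~\ref{prop:kuenneth}. So the sum on the left equals
  $c(h^*K_{R_\epsilon A})$, and Lemma~\ref{lem:converge} applies.
\end{proof}

\section{Tangential Coincidence}
\label{sec:coincid}

Let $C=\{a\in M\mid f(a)=g(a)\}$. In this section we assume that
\begin{equation}
  \label{eq:T}\tag{T}
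  \trans_af-\trans_ag:\trans_aM\to\trans_{f(a)}N
  \quad\text{is onto for all $a\in C$.}
\end{equation}
Nothing is required along the leaves, so $h^*K_{\id}$ may be undefined.
We therefore smooth the identity along the leaves.

Foliate the total space of $\pi:\tang N\to N$ by the tangent bundles of
the leaves, and let $\exp:\tang N\to N$ be the exponential map of the
leaves. For small~$r_0$ the map $(\pi,\exp)$ embeds the closed disc
bundle of radius~$r_0$ into $N\times N$. Identify the open disc bundle
with its image~$\mathscr{G}$. In foliated charts $\mathscr{G}$ is given
by $x''=y''$. For a Thom form~$\theta$ supported in~$\mathscr{G}$ put
\[
  S_\theta\omega=\pi_*(\exp^*\omega\wedge\theta).
\]
Here $\pi_*$ is integration along the fibers, and the values
of~$\omega$ are carried back along the geodesics by the flat structure
of~$F$ on the leaves. The kernel of this operator is
\begin{equation}
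  \label{eq:S}
  K_{S_\theta}=\mu^{-1}\,\delta(y''-x'')\,\id_F\,\theta.
\end{equation}

In a chart, $S_\theta$ is a smooth family of integral operators with
smooth kernels on the plaques. So $S_\theta$ and its transpose are
continuous on smooth forms. As $\theta$ is closed, $S_\theta$ commutes
with~$d$. The homotopy $(s,u)\mapsto\exp(su)$ runs inside the leaves, so
for closed~$\omega$ we have $\exp^*\omega-\pi^*\omega=d\gamma$ with
smooth~$\gamma$. Then $S_\theta\omega-\omega=d\pi_*(\gamma\wedge\theta)$,
and $S_\theta$ induces the identity in cohomology.

\begin{lem}
  \label{lem:nonchar}
  Let $c$ be a test cycle. If $\theta$ is supported close enough to the
  zero section, then $h$ is noncharacteristic for $K_{S_\theta}$ on
  $\Supp c$, and the number $c(h^*K_{S_\theta})$ depends neither
  on~$\theta$ nor on the metric of the leaves. If $\tans_af-\tans_ag$
  is onto for all $a\in C$, this number equals $c(h^*K_{\id})$.
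\end{lem}

\begin{proof}
  By~\eqref{eq:S} the wave front set of $K_{S_\theta}$ lies in the
  conormal bundle of~$\mathscr{G}$ over $\Supp\theta$. Suppose that the
  first claim fails. Then there are $a_j\in\Supp c$ and unit conormal
  vectors~$\zeta_j$ of~$\mathscr{G}$ at~$h(a_j)$ such that
  $\zeta_j\circ\tans_{a_j}h=0$ and $h(a_j)$ approaches the zero section.
  A subsequence converges to a point $a\in C$ and a covector
  $(\xi,-\xi)$ with $\xi\in\trans N^*\setminus0$. Then
  $\xi\circ(\trans_af-\trans_ag)=0$, contrary to~\eqref{eq:T}.

  Proposition~\ref{prop:limit} expresses $c(h^*K_{S_\theta})$ as a limit
  in which the choices do not occur. Under the last hypothesis it
  expresses $c(h^*K_{\id})$ as the same limit.
\end{proof}

\begin{defn}
  \label{defn:coin}
  The \emph{tangential coincidence} of $(f,\rho)$ and $(g,\sigma)$ is
  the linear form on test cycles given by
  $\Coin_\tang(c):=c(h^*K_{S_\theta})$, with $\theta$ as in
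  Lemma~\ref{lem:nonchar}.
\end{defn}

Since $\theta$ may be supported arbitrarily close to the zero section,
$\Coin_\tang$ depends only on the germs of the two homomorphisms
along~$C$.

\begin{exmp}
  \label{exmp:transversal}
  Let the graphs of $f$ and~$g$ be transversal as smooth submanifolds.
  By Lemma~\ref{lem:nonchar} and~\eqref{eq:identity}, the coincidence is
  represented by the generalized form
  \begin{equation}
    \label{eq:local}
    \frac{\rho\wedge\sigma}{\mu\circ g}\;\delta(g-f)\;
    d(g^1-f^1)\wedge\dots\wedge d(g^p-f^p),
  \end{equation}
  where $\rho\wedge\sigma$ is the complete contraction of
  $\rho\otimes\sigma$ on~$C$. Suppose that $\tang_af-\tang_ag$ is also
  onto for $a\in C$ and that $M$ has a transversal metric and oriented
  leaves. Then \eqref{eq:local} integrates $\rho\wedge\sigma$ over~$C$
  against the quotient of the transversal volumes of $M$ and~$N$. Up to
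  the convention for orienting~$\tang C$, this is
  \cite[Definition~9.1]{Mu1}.
\end{exmp}

\begin{exmp}
  \label{exmp:map}
  Let $M=N$, $E=F$, $(g,\sigma)=\id$ and $c=\int_N-\,\vol_\trans$.
  Condition~\eqref{eq:T} says that $\det(\id-\trans_af)\neq0$ at every
  fixed point~$a$. Near~$a$ the set $h^{-1}(\mathscr{G})$ is then the
  plaque through~$a$. By~\eqref{eq:S} we have to integrate $h^*\theta$
  over this plaque with the weight
  \[
    w(a)=\frac{\Tr\rho_a}{|\det(\id-\trans_af)|},
  \]
  which is locally constant on~$C$. On the square of a leaf, $\theta$ is
  a Thom form of the diagonal, so the integral of $h^*\theta$ is a fixed
  point index. Hence $\Coin_\tang(c)=\sum_ww\cdot\ind(C_w)$. Here $C_w$
  is the set of fixed points of weight~$w$, and the index is that of~$f$
  on the finitely many leaves which meet~$C$.
\end{exmp}

\begin{exmp}
  \label{exmp:flow}
  Let $M=\R_{>0}\times N$, the first factor being foliated by points.
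  Let $g$ be the projection, $E=g^*F$ and $\sigma=\id$, and let
  $(f,\rho)$ come from a foliated flow $(\phi^t,\rho^t)$ on~$F$. Each
  $\psi\in\gCi_c(\R_{>0})$ defines the test cycle
  \[
    c_\psi=\int_{\R_{>0}}\psi(t)\int_N-\;\vol_\trans\,dt.
  \]
  Let $\phi$ be nondegenerate. Then the graphs are transversal.
  By~\eqref{eq:local}, $\Coin_\tang(c_\psi)$ is the integral of
  \[
    \psi(t)\,\Tr\rho^t_x\;\det(\id-\tang_x\phi^t)\;
    \delta\bigl(x-\phi^t(x)\bigr)\,dx\,dt.
  \]
  At a fixed point~$a$ the last factor has mass
  $|\det(\id-\tans_a\phi^t)|^{-1}$, and this determinant is the product
  of those on $\tang_aN$ and~$\trans_aN$.

  Near a point of a periodic orbit~$\gamma$ take flow box coordinates
  $(s,z)$ with $\gamma=\{z=0\}$. For $t$ near $\nu l(\gamma)$ we have
  $\phi^t(s,z)=(s+t-T(z),\kappa(z))$, where $T(0)=\nu l(\gamma)$ and
  $\kappa$ is the $\nu$-th return map. The last factor becomes
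  $\delta(t-T(z))\,\delta(z-\kappa(z))$. Its integral around~$\gamma$ is
  $l(\gamma)\,|\det(\id-\tans_0\kappa)|^{-1}\delta_{\nu l(\gamma)}$. If
  $\gamma$ lies in a leaf, $X$ is a fixed vector of
  $\tang\phi^{\nu l(\gamma)}$ and the contribution vanishes. Otherwise
  $\det(\id-\tans_0\kappa)$ is the product of the determinants of
  $\id-\tang_{b_\gamma}\phi^{\nu l(\gamma)}$ and
  $\id-\overline{\trans}_{b_\gamma}\phi^{\nu l(\gamma)}$.

  Thus $\psi\mapsto\Coin_\tang(c_\psi)$ is the right hand side
  of~\eqref{eq:flow}, its terms being multiplied by $\Tr\rho^t_a$ and
  $\Tr\rho_{b_\gamma}^{\nu l(\gamma)}$ respectively. This computation
  goes back to Guillemin~\cite{Gu}.
\end{exmp}

\section{Coincidence Formula}
\label{sec:coinform}

We strengthen \eqref{eq:T} to a transversality condition along the leaf
closures:
\begin{equation}
  \label{eq:TC}\tag{TC}
  \begin{gathered}
    \xi\circ\trans_af\neq\eta\circ\trans_ag\quad\text{for all $a\in M$
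      and all nonzero}\\
    \text{$\xi\in\trans_{f(a)}N^*$, $\eta\in\trans_{g(a)}N^*$ with
      $\xi\sim\eta$.}
  \end{gathered}
\end{equation}
The case $a\in C$, $\xi=\eta$ of this condition is~\eqref{eq:T}.

\begin{thm}
  \label{thm:main}
  Let $N$ be a compact foliated manifold with a transversal Riemannian
  metric and oriented tangential bundle, and let $F\to N$ be a
  transversal vector bundle with a foliated connection. Let $E\to M$ be
  a transversal vector bundle over any foliated manifold, and let
  $(f,\rho):E\to F$ and $(g,\sigma):E^*\to F^*$ be foliated
  homomorphisms. For every regularization the following holds on every
  test cycle.

  \textup{(a)} Under condition~\eqref{eq:T},
  \[
    \Coin_\tang=\lim_{\epsilon\to0}\sum_k(-1)^kL^k_\epsilon.
  \]

  \textup{(b)} If \eqref{eq:TC} holds, or if $\rH^k(N,F)$ is finite
  dimensional, then $L^k:=\lim_{\epsilon\to0}L^k_\epsilon$ exists and is
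  independent of the regularization. It is represented by the
  generalized form $(-1)^kh^*K_{\Pi^k}$.

  \textup{(c)} Under condition~\eqref{eq:TC},
  \[
    \Coin_\tang=\sum_k(-1)^kL^k.
  \]
\end{thm}

\begin{proof}
  For~(a) apply Proposition~\ref{prop:limit} with $A=S_\theta$ and
  $I=\{0,\dots,p\}$. Its hypotheses were checked in
  Section~\ref{sec:coincid}.

  For~(b) take $A=\Pi^k$ and $I=\{k\}$. We have $d\Pi^k=0=\Pi^kd$. By
  Theorem~\ref{thm:harmonic}(a) and Corollary~\ref{cor:duality}, the
  operator and its transpose are continuous, and it induces the identity
  in degree~$k$. It remains to see that $h$ is noncharacteristic
  for~$K_{\Pi^k}$. If $\rH^k(N,F)$ is finite dimensional, this kernel is
  smooth. Under~\eqref{eq:TC}, let $(\xi,-\eta)$ be an element of its
  wave front set over~$h(a)$. By Theorem~\ref{thm:harmonic}(b), $\xi$
  and~$\eta$ are nonzero elements of $\trans N^*$ with $\xi\sim\eta$.
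  Therefore
  \[
    (\xi,-\eta)\circ\tans_ah=\xi\circ\trans_af-\eta\circ\trans_ag\neq0.
  \]
  Part~(c) follows from (a) and~(b).
\end{proof}

In particular, under~\eqref{eq:T} the tangential coincidence is
determined by the maps which the two homomorphisms induce in reduced
cohomology.

\begin{exmp}
  \label{exmp:finite}
  Let $\rH^*(N,F)$ be finite dimensional. For an orthonormal
  basis~$\tau_j$ of~$\mathscr{H}^k$ the classes $\tau^j=\star\tau_j$
  form the dual basis of $\rH^{p-k}(N,F^*)$, and
  \[
    L^k=\sum_j(f,\rho)^*\tau_j\wedge(g,\sigma)^*\tau^j.
  \]
  Let $M=M_1\times M_2$ be as in \cite[Section~10]{Mu1}. Evaluating~(a)
  on the test cycles $\int_M\psi\cdot-\,\vol_\trans$ with
  $\psi\in\gCi_c(M_1)$ gives \cite[Theorem~10.1]{Mu1}.
\end{exmp}

\begin{exmp}
  \label{exmp:flowtrace}
  Take the data of Example~\ref{exmp:flow} for an arbitrary foliated
  flow. Then
  \[
    c_\psi(L^k_\epsilon)=\int_{\R_{>0}}\psi(t)\,
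    \Tr\bigl((\phi^t,\rho^t)^*R_\epsilon\mid\rH^k(N,F)\bigr)\,dt.
  \]
  Indeed, this is clear with $\alpha\otimes\beta$ in place
  of~$\bar R^k_\epsilon$, and both sides are continuous
  on~$\mathscr{S}^k$. So Theorem~\ref{thm:main}(a) and
  Example~\ref{exmp:flow} prove Theorem~\ref{thm:flow}. At $(t,x)$ the
  equation $\xi\circ\trans f=\eta\circ\trans g$ says that
  $\xi=\phi^t_*\eta$ and $\xi(X)=0$. As $X$ is invariant under the flow,
  \eqref{eq:TC} is equivalent to~\eqref{eq:P}. This proves
  Theorem~\ref{thm:degreewise}; independence of the metric was noted in
  Section~\ref{sec:lefschetz}.

  Suppose that $\phi^t_*\eta\sim\eta$ for a covector~$\eta$ at~$x$. Then
  $\phi^t$ maps the closure of the leaf through~$x$ into itself. We call
  a leaf closure periodic if this happens for some $t>0$. The
  relation~$\sim$ preserves lengths and is preserved by every
  $\phi^s_*$, so $s\mapsto|\phi^s_*\eta|$ has period~$t$.
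  Hence \eqref{eq:P} holds if, over the periodic leaf closures, every
  nonzero $\eta\in\trans N^*$ with $\eta(X)=0$ has an unbounded orbit.
  This is the hyperbolicity meant in Section~\ref{sec:introc}.
\end{exmp}

\begin{exmp}
  \label{exmp:sphere}
  Let $\Sigma$ be a closed oriented surface of genus at least two, and
  let $\pi_1\Sigma$ act on the Riemann sphere through a dense group of
  rotations $z\mapsto e^{i\vartheta}z$. Let $N$ be the suspension of this
  action. The gradient flow of a Morse function on~$\Sigma$ and the flow
  $z\mapsto e^tz$ together define a nondegenerate foliated flow on~$N$
  without periodic orbits. Its only periodic leaf closures are the
  compact leaves $z=0$ and $z=\infty$, where it scales $\trans N$
  by~$e^{\pm t}$. So \eqref{eq:P} holds, each of the three traces exists,
  and
  \[
    \sum_k(-1)^k\Tr\bigl(\phi^*\mid\rH^k(N)\bigr)
    =\chi(\Sigma)\Bigl(\frac1{(e^t-1)^2}+\frac1{(1-e^{-t})^2}\Bigr).
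  \]
  Here $\rH^0(N)$ is the infinite dimensional space of rotation
  invariant functions on the sphere.
\end{exmp}

\begin{exmp}
  \label{exmp:transitive}
  Replace $\R_{>0}$ in Example~\ref{exmp:flow} by a manifold~$M_1$
  foliated by points, and the flow by a smooth family $f_b$,
  $b\in M_1$, of foliated diffeomorphisms. Take real coefficients. If
  $b\mapsto f_b(x)$ is transversal to the leaves for each~$x$, then
  $\xi\circ\trans f$ has a nonzero component along~$M_1$ for $\xi\neq0$,
  so \eqref{eq:TC} holds. This is the situation of \cite{AK2,AK3}.

  Whenever $A_\psi=\int\psi(b)f_b^*\,db$ induces a trace class operator
  on the Hilbert completion of~$\mathscr{H}^k$, as it does there, its
  trace is $c_\psi(L^k)$. Indeed,
  $c_\psi(L^k_\epsilon)=\Tr(\Pi^kA_\psi\Pi^kR_\epsilon\Pi^k)$, and
  $R_\epsilon\to\id$ strongly and boundedly on~$L^2$. For $q=1$ and a
  transversal flow of unit transversal speed we may take $M_1=\R$. The
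  component $\{0\}\times N$ of~$C$ then contributes
  $\bigl(\int_Ne(\tang N)\,\vol_\trans\bigr)\delta_0$, because $\theta$
  restricts to an Euler form $e(\tang N)$ on the zero section. This is
  the term at $t=0$ found in~\cite{AK2}.
\end{exmp}

\begin{rem}
  \label{rem:nofixed}
  If $\rH^0(N)$ is finite dimensional, every smooth basic function is
  locally constant, since otherwise its powers would be linearly
  independent. This applies to the squared length of the image of~$X$
  in~$\trans N$. So $X$ is tangent to the leaves near any fixed
  point~$a$, and $\trans_a\phi^t=\id$. For $q>0$ the fixed point is
  degenerate.
\end{rem}

\section{Counterexamples}
\label{sec:counter}

We drop the standing assumptions and prove Theorem~\ref{thm:sharp}.
Part~(a) is contained in the following

\begin{prop}
  \label{prop:converse}
  Let $N$ be a compact foliated manifold. Let $R_j$ be operators on
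  $\Om^*(N)$ which preserve degrees, commute with~$d$ and have smooth
  kernels whose supports shrink to the diagonal. If $R_ju\to u$ in the
  $C^1$-topology for every smooth function~$u$, then $N$ has a
  transversal Riemannian metric.
\end{prop}

\begin{proof}
  Cover $N$ by finitely many open sets~$U$, each relatively compact in a
  foliated chart with local transversal manifold~$T$. For large~$j$ and
  $x\in U$, the kernel of~$R_j$ on functions is a density supported in a
  small ball around~$x$. Push it forward to a smooth
  density~$\lambda_x$ on~$T$. For a function~$u$ on~$T$, extended by a
  fixed cutoff, we have $R_ju(x)=\int_Tu\,\lambda_x$ and $dR_ju=R_jdu=0$
  on~$U$. So $x\mapsto\lambda_x$ is locally constant along the leaves,
  and its derivative $\partial_v\lambda$ is defined for $v\in\trans_xN$.

  For large~$j$ these densities correspond to each other under the
  changes of transversal coordinates. Hence
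  $\|v\|=\int_T|\partial_v\lambda|$ is a continuous seminorm
  on~$\trans N$ which is invariant under holonomy. For coordinates~$u^i$
  on~$T$ we have $\int_Tu^i\,\partial_v\lambda=v(R_ju^i)\to v(u^i)$,
  uniformly for bounded~$v$. So we can fix~$j$ such that $\|-\|$ is a
  norm. Let $m$ be the continuous invariant transversal density which
  gives its unit balls volume one. Then
  \[
    |v|^2=\int_T\frac{(\partial_v\lambda)^2}{m}
  \]
  is an invariant positive definite quadratic form. It is smooth,
  because derivatives with respect to~$x$ fall on~$\lambda$ only.
\end{proof}

The next example shows the mechanism behind part~(b).

\begin{exmp}
  \label{exmp:noconnection}
  Foliate $N=(\R/2\pi\Z)^2$ by the circles on which $y$ is constant. Let
  $F$ be the trivial line bundle with the local foliated frames
  $e^{-x\sin y}$, so that $du=(\partial_xu+u\sin y)\,dx$. On the Fourier
  mode $u_m(y)e^{imx}$ this is multiplication by $im+\sin y$. On the
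  modes $m\neq0$ together it is invertible. For $m=0$ it is injective
  with a closed image of codimension two. Hence $\rH^0(N,F)=0$ and
  $\rH^1(N,F)=\R^2$. The map $(x,y)\mapsto(x+1,y)$ with $\rho=1$ has no
  fixed point, but it acts trivially on the cohomology and has Lefschetz
  number~$-2$. So the coincidence formula fails for general transversal
  bundles.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
  Let $\zeta=e^{i\vartheta}=(3+4i)/5$. This is not an algebraic integer,
  so it is not a root of unity. Baker's lower bound for linear forms in
  logarithms \cite[Theorem~3.1]{Ba} gives $C_0,\kappa>0$ with
  \begin{equation}
    \label{eq:baker}
    |\zeta^m-1|\geq C_0|m|^{-\kappa}\qquad\text{for all integers
      $m\neq0$.}
  \end{equation}
  On $T=(\R/2\pi\Z)^2$ consider the area preserving maps
  \begin{align*}
    \gamma_1(x,y)&=(x+y,y),&\gamma_2(x,y)&=(x,y+\vartheta),&
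    \gamma_3(x,y)&=(x+\vartheta,y).
  \end{align*}
  The third commutes with the others and
  $\gamma_1\gamma_2=\gamma_3\gamma_2\gamma_1$. So they define an action
  of the integral Heisenberg group~$\Gamma$, and all its orbits are
  dense. Let $V=\gCi(T,\C)$. As a $\Gamma$-module
  $V=\C\oplus V_2\oplus V_3$, where $V_2$ consists of the functions
  of~$y$ with mean zero, and $V_3$ of the functions with mean zero
  in~$x$. By~\eqref{eq:baker} the operator $\gamma_i-1$ is invertible
  on~$V_i$ for $i=2,3$. An element of the abelian normal subgroup
  $\Gamma_0=\langle\gamma_2,\gamma_3\rangle$ acts trivially on the
  homology and cohomology of~$\Gamma_0$ with any coefficients. Hence
  these groups vanish for $V_2$ and~$V_3$, and by the Hochschild--Serre
  spectral sequence so do those of~$\Gamma$. Let $W_0$ be the Heisenberg
  nilmanifold, a closed aspherical $3$-manifold with fundamental
  group~$\Gamma$. Then $H^*(W_0;V)=H^*(W_0;\C)$ and
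  $H_*(W_0;V)=H_*(W_0;\C)$. Both are finite dimensional with Euler
  characteristic zero.

  Now consider
  \[
    A=5(\gamma_3+\gamma_3^{-1})-6+\gamma_1-\gamma_1^{-1}\in\Z[\Gamma]
  \]
  and its image under $\gamma\mapsto\gamma^{-1}$. On the mode
  $u_m(y)e^{imx}$ these two elements act as multiplication by
  \[
    10\cos m\vartheta-6\mp2i\sin my.
  \]
  The real part has absolute value $5\,|\zeta^{m+1}-1|\,|\zeta^{m-1}-1|$.
  For $m\neq\pm1$, by~\eqref{eq:baker}, the reciprocal of the multiplier
  and each of its derivatives grow at most polynomially in~$m$. So the
  operator is invertible on the smooth functions without modes~$\pm1$.
  On each of these two modes it is a nonzero multiple of $\sin y$. Thus
  both elements act injectively on~$V$ with a cokernel of dimension
  four.

  Form $W_1$ by attaching a $4$-cell to $W_0\vee S^3$ along
  $A\cdot[S^3]\in\pi_3(W_0\vee S^3)$. The cellular chain and cochain
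  complexes of $(W_1,W_0)$ with coefficients in~$V$ each consist of one
  of the operators just considered. The only nonzero groups are
  therefore $H^4(W_1,W_0;V)$ and $H_3(W_1,W_0;V)$, both of dimension
  four. So $H^*(W_1;V)$ and $H_*(W_1;V)$ are finite dimensional, with
  Euler characteristics $4$ and~$-4$.

  Embed a finite simplicial $4$-complex homotopy equivalent to~$W_1$
  into~$\R^{10}$. Let $W$ be a smooth regular neighborhood and
  $B=\partial W$. Then $B$ is a closed connected oriented $9$-manifold,
  and $\pi_1B=\Gamma$ by general position. Lefschetz duality gives
  $H^j(W,B;V)\cong H_{10-j}(W;V)$. By the exact sequence of the pair,
  $H^*(B;V)$ is finite dimensional with Euler characteristic
  $4-(-4)=8$.

  Let $N=\tilde B\times_\Gamma T$ be the suspension. Its leaves are
  oriented and dense, and $|dx\,dy|$ is an invariant transversal volume.
  By the Poincar\'e lemma with parameters, the complex valued tangential
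  forms give a fine resolution of the local system~$V$ on~$B$. So the
  complexified unreduced tangential cohomology of~$N$ is $H^*(B;V)$.
  Being finite dimensional, it is Hausdorff by the open mapping theorem.

  A closed connected manifold of dimension at least four with Euler
  characteristic zero has a smooth vector field without zeros and
  periodic orbits, by a theorem of Wilson~\cite{Wi}. Lift such a field
  from~$B$ to the leaves of~$N$. Its flow has no fixed points and no
  periodic orbits. It moves each point inside its leaf, so it acts
  trivially on tangential cohomology. The alternating sum of its traces
  is therefore~$8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(c)}]
  Foliate the flat torus $N=\R^3/\Z^3\times\R/\Z$ by the lines in the
  direction $(v,0)$, where the coordinates of $v\in\R^3$ are rationally
  independent. Choose $X\in\R^3$ outside the countably many subspaces
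  $\R v+\R m$, $m\in\Z^3$, and let $\phi^t$ be the translation by
  $(tX,0)$. For $t\neq0$ we have $tX\notin\R v+\Z^3$, so no leaf returns
  to itself. In particular the flow is nondegenerate.

  We have $\rH^0(N)=\gCi(\R/\Z)$, and the flow acts trivially on this
  space. The regularization of Proposition~\ref{prop:exist} acts on it
  as convolution with $\epsilon^{-1}\chi_1(s/\epsilon)$, where
  $\chi_1(s)=\int_{\R^2}\chi(s^2+|z|^2)\,dz$. For small~$\epsilon$ its
  trace is $\chi_1(0)/\epsilon$, and $\chi_1(0)>0$.
\end{proof}

\end{document}
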